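\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\AXM}{\mathbf{AX^{\Phi,M}_{GL}}}
\newcommand{\AXF}{\mathbf{AX^{\Phi,F}_{GL}}}
\newcommand{\MGL}{\mathrm{M}^{\Phi}_{GL}}
\newcommand{\FKR}{\mathcal{F}_{KR}}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}\\*}

\begin{document}

\title{Zero-one laws for provability logic:\\ A short proof by counting predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verbrugge showed in 2021 that every modal formula is valid either in almost all or in almost no finite irreflexive transitive frames. She axiomatized the formulas of the first kind, and showed that they are exactly the validities of the countable random Kleitman-Rothschild frame. We give a short proof of this theorem, and of its companion for models. Over finitely many atoms, the canonical model of her axiom system is finite, so a suitable counter-model can be read off from it. One explicit rule then transfers the counter-model to every frame with enough extension properties: a top world is labelled by counting its predecessors in a fixed finite set. The rule works equally for finite and infinite frames, so neither compactness nor categoricity is needed. Beyond textbook modal logic, we use only the Kleitman-Rothschild theorem on finite partial orders.
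\end{abstract}

\section{Introduction}

A logic obeys a zero-one law on a class of finite structures if, for each of its sentences, the proportion of structures on $\{1,\ldots,n\}$ that satisfy the sentence tends to $0$ or to $1$. For relational first-order logic, such a law was found by Glebskii and colleagues~\cite{glebskii} and by Fagin~\cite{fagin}, whose proof rests on extension axioms. Compton~\cite{compton} obtained the corresponding law for partial orders.

This paper concerns the provability logic {\bf GL}, whose finite frames are the finite strict partial orders. We first state the combinatorial theorem that underlies all these results on orders, and then turn to the modal background.

\subsection{The Kleitman-Rothschild theorem}

A {\em layering} of a strict partial order $(W,<)$ is a partition of $W$ into {\em layers} $L_1$ (bottom), $L_2$ (middle) and $L_3$ (top) such that:
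\begin{itemize}
\item if $s\in L_i$, $t\in L_j$ and $s<t$, then $i<j$;
\item $s<t$ for all $s\in L_1$ and $t\in L_3$.
\end{itemize}

\begin{theorem}[Kleitman and Rothschild~\cite{kr}]
\label{KR}
Among the strict partial orders on $\{1,\ldots,n\}$, the proportion that have a layering with at least $n/5$ elements in each layer tends to $1$.
\end{theorem}

\noindent
In fact, the layers have sizes about $n/4$, $n/2$ and $n/4$. For this formulation in terms of layerings, see~\cite{bps} and~\cite[Section~2.2]{henson}.

\subsection{Almost sure validity in models and in frames}

Let $L(\Phi)$ be the modal language over a set $\Phi$ of atoms, with $\bot$ as a constant and $\Diamond$ short for $\neg\Box\neg$. A formula is {\em valid in a model} if it is true at all of its worlds, and {\em valid in a frame} if it is valid in all models on that frame. We write $\mu_{n,\Phi}(\varphi)$ for the proportion of irreflexive transitive frames on $\{1,\ldots,n\}$ in which $\varphi$ is valid. For finite $\Phi$, we write $\nu_{n,\Phi}(\varphi)$ for the corresponding proportion of irreflexive transitive models.

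Halpern and Kapron~\cite{hk} axiomatized almost sure model validity for {\bf K}, {\bf T}, {\bf S4} and {\bf S5}. Frame validity is harder, because it quantifies over valuations. On the class of all finite frames it has no zero-one law, as Le Bars showed~\cite{lebars}, and some almost sure validities fail in the countable random frame, as Goranko and Kapron showed~\cite{gk}. Verbrugge~\cite{verbrugge} proved that neither phenomenon occurs for {\bf GL}. Her main result is Theorem~\ref{frames} below, and her result on models is Theorem~\ref{models}. She later announced analogues for {\bf S4} and {\bf K4}~\cite{verbrugge22}.

\subsection{What is simplified, and what is borrowed}

The only earlier proof of Theorem~\ref{frames} known to us is the one in~\cite{verbrugge}, parts of which are presented as sketches. We change it in three places.
\begin{itemize}
\item That proof builds a counter-model step by step over a closure set, and proves a truth lemma for it. We take a generated submodel of the ordinary canonical model, and apply each of the two special axiom schemes once.
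\item It connects the counter-model to a large frame by a bisimulation with eight clauses, one of which involves a random partition. We use the single rule~(\ref{rule}).
\item It passes from the countable frame to finite frames by $\aleph_0$-categoricity and a compactness argument of Kolaitis and Vardi~\cite{kv}. We treat both kinds of frame at once, so this step disappears.
\end{itemize}

The theorems and the axiom systems are Verbrugge's. So is the idea of obtaining two special worlds from the umbrella and diamond axioms and sending surplus worlds to them; our ``hubs'' are a version of those worlds. They also resemble the central points that Goranko and Kapron~\cite{gk} use to describe the finite frames for the logic of the countable random frame. The finiteness of the canonical model is a case of Segerberg's theorem that transitive logics of finite depth are locally tabular~\cite{segerberg}. Proposition~\ref{almost} is a variant of Compton's result on extension axioms~\cite{compton}, proved by Fagin's union bound. We include proofs of both facts. Mapping generated subframes of a random frame onto a finite counter-model is also the method of Sliusarev~\cite{sliusarev} for other classes of frames. Our contribution is the rule~(\ref{rule}) and the short route that it makes possible.

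\medskip
Section~\ref{GL} recalls the modal tools, and Section~\ref{Rich} treats the extension properties. Sections~\ref{Models} and~\ref{Frames} prove the theorems on models and on frames, independently of each other. Section~\ref{Complexity} recovers the NP upper bound of~\cite{verbrugge}, and Section~\ref{Conclusion} concludes.

\section{Provability logic}
\label{GL}

The axioms of {\bf GL} are the propositional tautologies and all instances of
\begin{gather*}
\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\\
\Box(\Box\varphi\to\varphi)\to\Box\varphi.
\end{gather*}
Its rules are modus ponens and necessitation, which preserve validity in any model or frame. The axioms are valid in every transitive frame without infinite ascending chains, and {\bf GL} derives $\Box\varphi\to\Box\Box\varphi$; see~\cite{boolos}.

We use two textbook facts~\cite[Sections 2.1 and 4.2]{brv}.

\medskip\noindent
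{\bf Canonical models.} Let $\mathbf S$ be {\bf GL} in the language $L(\Phi)$ together with some further axioms. The worlds of its canonical model are the maximal $\mathbf S$-consistent sets, and a formula is true at a world iff it belongs to that world. Hence the formulas valid in this model are exactly the theorems of $\mathbf S$. The model is transitive. None of this requires closure under substitution.

\medskip\noindent
{\bf Bounded morphisms.} Write $R(w)$ for the set of successors of $w$. A map $f$ from a frame $(W',R')$ to a frame $(W,R)$ is a {\em bounded morphism} if
\[ f[R'(s)]=R(f(s))\quad\mbox{for all } s\in W'.\]
The inclusion $\subseteq$ is called {\em forth} and the inclusion $\supseteq$ {\em back}. If $f$ also preserves the truth values of the atoms, then $s$ and $f(s)$ satisfy the same formulas. Likewise, truth is unchanged by passing to a {\em generated} submodel, that is, to a subset closed under successors.

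\medskip
The {\em height} of a world is the largest number of steps in a path starting from it. Both systems below contain the axiom
\begin{equation}
\tag{T3}
\Box\Box\Box\bot .
\end{equation}
In a model where T3 is valid, all heights are at most $2$. Height then strictly decreases along the relation, which is therefore irreflexive.

\section{Rich frames and the countable random Kleitman-Rothschild frame}
\label{Rich}

We call $L_2$ {\em adjacent} to $L_1$ and to $L_3$, and conversely.

\begin{definition}[Richness]
Let $r\geq 1$. A strict partial order, finite or infinite, is an {\em $r$-rich frame} if it has a layering with at least $r$ worlds in each layer such that:
\begin{quote}
$(E_r)$ For every layer $L$, every set $S$ of at most $r$ worlds from the layers adjacent to $L$, and every $T\subseteq S$, some world of $L$ is comparable with all members of $T$ and with no member of $S\setminus T$.
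\end{quote}
For finite $\Phi$, a model on such a frame is {\em $r$-rich} if the world in $(E_r)$ can always be chosen with any prescribed valuation $v:\Phi\to\{0,1\}$.
\end{definition}

By $(E_r)$, each world of $L_1$ or $L_2$ has a successor in the next layer. So $L_1$, $L_2$ and $L_3$ consist of the worlds of height $2$, $1$ and $0$, respectively. In particular, the order determines the layering.

\begin{proposition}
\label{almost}
For every $r$, almost all finite irreflexive transitive frames are $r$-rich. The same holds for models over a finite $\Phi$.
\end{proposition}

\begin{proof}
Frames are models over $\Phi=\emptyset$, so we treat models. Let $a=|\Phi|$ and $n\geq 5r$. Fix a partition $P=(L_1,L_2,L_3)$ of $\{1,\ldots,n\}$ with all parts of size at least $n/5$. A uniformly random model with layering $P$ is obtained by tossing independent fair coins, one for each pair in $(L_1\times L_2)\cup(L_2\times L_3)$ and one for each atom at each world.

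There are at most $3(2n+1)^r2^a$ choices of $L,S,T,v$. For each choice, the worlds of $L$ meet the requirement independently, each with probability at least $2^{-r-a}$. So $(E_r)$ with prescribed valuations fails for $P$ with probability at most
\[\varepsilon_n=3(2n+1)^r\,2^a\,(1-2^{-r-a})^{n/5},\]
which tends to $0$. Thus, for large $n$, the models with layering $P$ for which it fails number at most $\varepsilon_n/(1-\varepsilon_n)$ times those for which it holds.

Now sum over $P$. A model for which the condition holds determines $P$, so it is counted only once. Hence the failures make up a proportion at most $\varepsilon_n/(1-\varepsilon_n)$ of all irreflexive transitive models on $\{1,\ldots,n\}$. Every order carries the same number of valuations, so by Theorem~\ref{KR} the models with no such layering also have vanishing proportion. All remaining models are $r$-rich.
\end{proof}

The {\em countable random irreflexive Kleitman-Rothschild frame} $\FKR$ is the countable strict partial order with three levels that satisfies Compton's extension axioms; see~\cite[Section~IV]{verbrugge}. These axioms say that for every $r$, each instance of $(E_r)$ has infinitely many witnesses. They put a middle world between any bottom world and any top world, so the levels form a layering. Therefore $\FKR$ is $r$-rich for every $r$. This is all that we use about it; its uniqueness plays no role.

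\section{Almost sure validity in irreflexive transitive models}
\label{Models}

In this section $\Phi$ is finite. The system $\AXM$ adds to {\bf GL} the axiom T3 and, for all consistent conjunctions of literals $A$, $B$ and $C$ over $\Phi$, the axioms
\begin{gather}
\tag{C1} \Diamond\top\to\Diamond A,\\
\tag{C2} \Diamond\Diamond\top\to\Diamond(B\wedge\Diamond C).
\end{gather}

\begin{definition}
The {\em canonical asymptotic model} $\MGL$ has a world $(h,v)$ for each $h\in\{0,1,2\}$ and $v:\Phi\to\{0,1\}$. This world has valuation $v$, and it sees $(h',v')$ iff $h'<h$.
\end{definition}

\begin{proposition}
\label{collapse}
Let $N$ be a transitive model in which T3, C1 and C2 are valid. The map $g$ that sends each world to the pair of its height and its valuation is a bounded morphism from $N$ to $\MGL$.
\end{proposition}

\begin{proof}
Forth holds because height decreases along the relation. For back, a world of height $1$ has successors with every valuation by C1, and they have height $0$. If $w$ has height $2$, then for any $v$ and $v'$, axiom C2 gives a path $wRxRy$ where $x$ has valuation $v$ and $y$ has valuation $v'$. Then $g(x)=(1,v)$ and $g(y)=(0,v')$, and $wRy$ by transitivity.
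\end{proof}

\begin{theorem}[{Verbrugge~\cite[Theorem 1]{verbrugge}}]
\label{models}
For $\varphi\in L(\Phi)$, these statements are equivalent:
\begin{enumerate}
\item $\MGL\models\varphi$;
\item $\AXM\vdash\varphi$;
\item $\nu_{n,\Phi}(\varphi)$ tends to $1$;
\item $\nu_{n,\Phi}(\varphi)$ does not tend to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We go once around the four statements.

\step{1 $\Rightarrow$ 2}
Proposition~\ref{collapse} applies to the canonical model of $\AXM$. So $\varphi$ is valid in that model, and hence derivable.

\step{2 $\Rightarrow$ 3}
In a $1$-rich model, each world outside $L_3$ has successors with every valuation in the next layer. So all axioms of $\AXM$ are valid there, and therefore so is $\varphi$. Apply Proposition~\ref{almost}.

\step{3 $\Rightarrow$ 4}
This is immediate.

\step{4 $\Rightarrow$ 1}
As just seen, Proposition~\ref{collapse} applies to each $1$-rich model. There $g$ is onto, since every layer contains every valuation. So if $\varphi$ is not valid in $\MGL$, it is valid in no $1$-rich model, and $\nu_{n,\Phi}(\varphi)$ tends to $0$ by Proposition~\ref{almost}.
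\end{proof}

\section{Almost sure validity in irreflexive transitive frames}
\label{Frames}

Now $\Phi$ may be finite or countably infinite. The system $\AXF$ adds to {\bf GL} the axiom T3 and two schemes for each $k\geq0$, in which $\varphi_0,\ldots,\varphi_k$ range over $L(\Phi)$. The scheme DIAMOND-$k$ is
\[
\Diamond\Diamond\top\wedge\bigwedge_{i\leq k}\Diamond(\Diamond\top\wedge\Box\varphi_i)\to\Box\Bigl(\Diamond\top\to\Diamond\bigwedge_{i\leq k}\varphi_i\Bigr),
\]
and the scheme UMBRELLA-$k$ is
\[
\Diamond\Diamond\top\wedge\bigwedge_{i\leq k}\Diamond(\Box\bot\wedge\varphi_i)\to\Diamond\bigwedge_{i\leq k}\Diamond\varphi_i .
\]
Our counter-models will be based on the following frames.

\begin{definition}[Hub frame]
Let $(W,R)$ be a finite strict partial order with a {\em root} $w$, that is, $W=\{w\}\cup R(w)$, and let $w$ have height at most $2$. Let $X$ and $Y$ be the sets of worlds of height $1$ and $0$, respectively. We call $(W,R)$ a {\em hub frame} if $X$ is empty, or if there are {\em hubs} $x^*\in X$ and $y^*\in Y$ such that
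\[ x^*Ry \mbox{ for all } y\in Y, \qquad xRy^* \mbox{ for all } x\in X.\]
\end{definition}

\begin{theorem}[{Verbrugge~\cite[Theorem 2]{verbrugge}}]
\label{frames}
For $\varphi\in L(\Phi)$, these statements are equivalent:
\begin{enumerate}
\item $\AXF\vdash\varphi$;
\item $\FKR\models\varphi$;
\item $\mu_{n,\Phi}(\varphi)$ tends to $1$;
\item $\mu_{n,\Phi}(\varphi)$ does not tend to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that for some $r$, the formula $\varphi$ is valid in {\em every} $r$-rich frame if it is derivable, and in {\em no} $r$-rich frame if it is not. Both $\FKR$ and almost all finite irreflexive transitive frames are $r$-rich, by Section~\ref{Rich}. So all four statements hold in the first case, and all four fail in the second.

\step{The derivable case}
Choose $r\geq1$ with $r\geq k+2$ for each of the finitely many axioms DIAMOND-$k$ and UMBRELLA-$k$ in a derivation of $\varphi$. It suffices to check that the axioms of this derivation are valid in any model on an $r$-rich frame. For {\bf GL} and T3 this is clear. For the others, let $b$ satisfy the antecedent, so that $b\in L_1$.

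For DIAMOND-$k$, there are $m_0,\ldots,m_k\in L_2$ with $\Box\varphi_i$ true at $m_i$. Any successor $m$ of $b$ that satisfies $\Diamond\top$ is in $L_2$ too. By $(E_r)$, some top world lies above all of $m,m_0,\ldots,m_k$. It satisfies every $\varphi_i$, so $m$ satisfies $\Diamond\bigwedge_i\varphi_i$.

For UMBRELLA-$k$, there are $u_0,\ldots,u_k\in L_3$ with $\varphi_i$ true at $u_i$. By $(E_r)$, some middle world lies above $b$ and below all the $u_i$. It satisfies $\bigwedge_i\Diamond\varphi_i$.

\step{The underivable case, Step (a): $\varphi$ fails in a hub frame}
Restrict the language to the finitely many atoms of $\varphi$. Then $\varphi$ remains underivable, so it is false at a world $w$ of the canonical model of the restricted system. Let $(W,R,V)$ be the submodel generated by $w$. By transitivity and T3, it is a strict partial order whose root $w$ has height at most $2$.

The valuation of a world and its set of successors together decide which formulas are true at it. Since the world {\em is} the set of those formulas, they determine the world. By induction on $h$, there are thus finitely many worlds of height $h$, so $W$ is finite. Any two worlds are separated by a formula. By finiteness, each $Z\subseteq W$ is therefore the truth set of some formula $\delta_Z$.

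If $w$ has height $0$, then $X$ is empty. If it has height $1$, take $x^*=w$ and any $y^*\in Y$. If it has height $2$, then $w$ satisfies $\Diamond\Diamond\top$ and $R(w)=X\cup Y$, and we use the two schemes.
\begin{itemize}
\item Take the umbrella axiom for the formulas $\delta_{\{y\}}$ with $y\in Y$. Its antecedent is true at $w$. So $w$ has a successor $x^*$ that sees every $y\in Y$, and necessarily $x^*\in X$.
\item Take the diamond axiom for the formulas $\delta_{R(x)}$ with $x\in X$. Its antecedent is true at $w$, because each $x\in X$ satisfies $\Diamond\top\wedge\Box\delta_{R(x)}$. So $x^*$ has a successor $y^*$ that lies in $R(x)$ for every $x\in X$.
\end{itemize}
Hence $(W,R)$ is a hub frame.

\step{The underivable case, Step (b): transfer to rich frames}
Let $(W,R)$ be any hub frame with root $w$, and put $r=|X|\cdot|Y|+1$. Let $(W',<)$ be any $r$-rich frame. We define a bounded morphism $f$ from a generated subframe of $(W',<)$ onto $(W,R)$. If $X$ is empty, then $W=\{w\}$, and we send a single top world to $w$. So assume that there are hubs $x^*$ and $y^*$, and write $Y=\{y_1,\ldots,y_k\}$.

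Choose pairwise disjoint $k$-element sets $S_x\subseteq L_2$, one for each $x\in X$. Their union $S$ has $r-1$ elements. On $L_2$, let $f$ send the members of $S_x$ to $x$, and all worlds outside $S$ to $x^*$. For $u\in L_3$, let $j$ be the number of predecessors of $u$ in $S$, and put
\begin{equation}
\label{rule}
f(u)=
\begin{cases}
y_j & \mbox{if } 1\leq j\leq k \mbox{ and } f(m)\,R\,y_j\\
    & \mbox{for all } m\in L_2 \mbox{ with } m<u,\\[2pt]
y^* & \mbox{otherwise.}
\end{cases}
\end{equation}
Top worlds and their images have no successors, so we only need to check forth and back at a world $m\in L_2$. Let $x=f(m)$.
\begin{itemize}
\item {\bf Forth.} If $m<u$, then $x\,R\,f(u)$. In the first case of~(\ref{rule}) this is part of the condition, and in the second case it holds because $y^*$ is a hub.
\item {\bf Back.} Suppose $xRy_j$. Choose a $j$-element set $T\subseteq S_x$, with $m\in T$ if $m\in S$. By $(E_r)$ for $S\cup\{m\}$, there is a top world $u>m$ whose predecessors in $S$ are exactly the members of $T$. Every predecessor of $u$ in $L_2$ is in $T$ or outside $S$, so it is sent to $x$ or to $x^*$. Both see $y_j$, so $f(u)=y_j$.
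\end{itemize}
Thus $f$ is a bounded morphism on $L_2\cup L_3$. We have $f[S]=X$, and back at a member of $S_{x^*}$ gives $f[L_3]=Y$. If $w$ has height $1$, then $W=X\cup Y$ and we are done. If $w$ has height $2$, use $(E_r)$ to find $b\in L_1$ below all of $S$, and put $f(b)=w$. The successors of $b$ include $S\cup L_3$ and lie within $L_2\cup L_3$, so their image is $X\cup Y=R(w)$. Hence $f$ is a bounded morphism from the generated subframe $\{b\}\cup L_2\cup L_3$ onto $(W,R)$.

Finally, apply this to the model of Step (a). Give each $s$ in the domain of $f$ the valuation of $f(s)$, and choose all other truth values arbitrarily. Then $\varphi$ is false at any preimage of $w$, so it is not valid in $(W',<)$.
\end{proof}

\section{Complexity of almost sure frame validity}
\label{Complexity}

The counter-model of Step (a) can be very large, whereas the NP upper bound in~\cite{verbrugge} rests on counter-models of cubic size. The usual selection of witnesses gives a quadratic bound.

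\begin{proposition}
Let $\varphi$ have $s$ subformulas of the form $\Box\psi$. Then $\mu_{n,\Phi}(\varphi)$ tends to $0$ iff $\varphi$ fails in a hub frame with at most $s^2+2s+3$ worlds.
\end{proposition}

\begin{proof}
From right to left, use Step (b) and Proposition~\ref{almost}. Conversely, $\varphi$ is underivable by Theorem~\ref{frames}, so take the model of Step (a). If $X$ is empty, it has only one world. Otherwise keep $w$, $x^*$ and $y^*$. For each subformula $\Box\psi$ that is false at $w$, keep a successor of $w$ at which $\psi$ is false. Then do the same for each of the at most $s+1$ worlds of $X$ kept so far.

At most $3+s+s(s+1)$ worlds are kept. Since the hubs are among them, heights are unchanged and we still have a hub frame. By induction, each subformula of $\varphi$ retains its truth value at each remaining world.
\end{proof}

One can guess such a frame with a valuation on the atoms of $\varphi$, and check it in polynomial time. So deciding whether $\mu_{n,\Phi}(\varphi)$ tends to $0$ is in NP.

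\section{Conclusion and future work}
\label{Conclusion}

We have reproved both zero-one laws for provability logic, with their axiomatizations and with the transfer between the countable random frame and almost all finite frames. For frames, everything follows from one dichotomy: a derivable formula is valid in all sufficiently rich frames, and an underivable formula is valid in none of them.

\subsection{Future work}
Rule~(\ref{rule}) uses only the bipartite graph between the two upper layers. It is natural to ask whether it also yields short proofs of the laws for {\bf S4} and {\bf K4} announced in~\cite{verbrugge22}. Finite counter-models for those logics may contain clusters, which we have not treated here.

\end{document}
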